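\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[A priori bounds and extremal bubble towers]{Sharp a priori bounds and extremal bubble towers for sign changing solutions of Lane--Emden problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori bounds, uniform in $p$, for sign changing solutions of $-\Delta u=|u|^{p-1}u$ in a smooth bounded planar domain $\Omega$, with $u=0$ on $\partial\Omega$. If $u$ has $m$ nodal regions and its nodal set stays at a fixed distance from $\partial\Omega$, then $\|u\|_\infty\le C\sqrt m$ for all $p\ge2$. Neither symmetry nor a bound on the energy is assumed. As $p\to+\infty$ we obtain the sharp constant, which is that of the radial solution with $m$ nodal regions in a disc, and we show that solutions attaining it are towers of $m$ Liouville bubbles. The asymptotic results hold for arbitrary nodal sets as soon as $\|\nabla u\|_2=o(p)$.
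\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Lane--Emden problem
\begin{equation}\label{P}
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
in a smooth bounded domain $\Omega\subset\R^2$. We want to know how large a sign changing solution can be, for large $p$, in terms of its nodal structure.

Let us first recall what happens for positive solutions. The least energy ones concentrate at a point as $p\to+\infty$, their maximum tends to $\sqrt e$, and their limit profile solves the Liouville equation $-\Delta V=e^V$ (\cite{RW,AG}). Under the condition
\begin{equation}\label{EB}
p\int_\Omega|\nabla u_p|^2\,dx\le C,
\end{equation}
all positive solutions behave in this way around finitely many points (\cite{DIP2,DGIP,T}). Condition \eqref{EB} is a real restriction: in a domain with a hole there are positive solutions with any number of peaks (\cite{EMP}). Nevertheless Kamburov and Sirakov \cite{KS} proved that \emph{all} positive solutions are bounded in $L^\infty$, uniformly for $p\geq2$.

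Sign changing solutions can be higher. Grossi, Grumiau and Pacella \cite{GGP} found that the radial solution with two nodal regions is a tower of a regular and a singular Liouville bubble, whose maximum tends to about $2.46$. De Marchis, Ianni and Pacella \cite{DIP} began the asymptotic analysis in general domains under \eqref{EB}. They found towers among symmetric solutions of low energy with two nodal regions and an interior nodal line, suggested that interior nodal lines are the distinctive feature of towers, and conjectured bounds for the heights of the bubbles. Longer towers were constructed in \cite{PR}, and clusters of bubbles in \cite{BIP}. Very recently Wang, Wei, Wu and Zhao \cite{WWWZ} proved bubble tree convergence under \eqref{EB} and settled the conjectures of \cite{DIP} in the symmetric class considered there.

In all these results on nonradial solutions \eqref{EB} holds, and the $L^\infty$ bounds depend on the constant in it. The radial case indicates what the right bound should be. Set $a_1=\kappa_0=0$ and define recursively, for $j\ge1$,
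\begin{equation}\label{rec}
\kappa_j=4\sum_{i=1}^je^{-2a_i},\qquad \kappa_j(a_{j+1}-a_j)=e^{-2a_j}+e^{-2a_{j+1}},
\end{equation}
\begin{equation}\label{const}
b_j=a_j+\frac{e^{-2a_j}}{\kappa_j},\qquad M_j=e^{2b_j},\qquad \theta_j=\kappa_je^{2a_j}-2 .
\end{equation}
Then $a_j<b_j<a_{j+1}$ and $M_1=\sqrt e$, $M_2\simeq2.46$, $M_3\simeq3.07$. These are the constants of \cite{IS} written in another form; the index of $\theta_j$ is shifted by one.

\begin{theorem}[Ianni and Salda\~na \cite{IS}]\label{thm:IS}
Let $u_p$ be a radial solution of \eqref{P} in the unit disc with $m$ nodal regions. As $p\to+\infty$ its nodal circles shrink to the origin and $\|u_p\|_\infty\to M_m$. Moreover $M_m/\sqrt m$ lies between two positive constants.
\end{theorem}

So no bound holds for all sign changing solutions. Our main result says that, among solutions with interior nodal lines, nothing is asymptotically higher than the radial towers, whatever the domain and the energy. We use the following notation:
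\begin{itemize}
\item a \emph{nodal region} of $u$ is a connected component of $\{u\ne0\}$;
\item $\mathcal S_p(m,d)$ is the set of solutions of \eqref{P} with at most $m$ nodal regions and no zeros in $\{x\in\Omega:\dist(x,\partial\Omega)<d\}$;
\item for a family $(u_p)$ of solutions, $x_p$ is a maximum point of $|u_p|$, and the sign is chosen so that $u_p(x_p)>0$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a smooth bounded domain and let $d>0$.
\begin{itemize}
\item[i)] There is $C=C(\Omega,d)$ such that, for all $p\ge2$ and $m\ge1$,
\[
\|u\|_\infty\le C\sqrt{\min\{m,p\}}\qquad\text{for every }u\in\mathcal S_p(m,d).
\]
\item[ii)] If $m$ is fixed and $u_p\in\mathcal S_p(m,d)$, then $\limsup_{p\to+\infty}\|u_p\|_\infty\le M_m$.
\end{itemize}
\end{theorem}

\begin{remark}
For $m=1$, part i) is the bound of \cite{KS}. By Theorem \ref{thm:IS}, both the growth $\sqrt m$ and the constants $M_m$ are optimal. As far as we know, these are the first bounds of this type for nonradial sign changing solutions which do not depend on the energy or on the Morse index.
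\end{remark}

Part ii) is a consequence of a more general statement. It allows the nodal set to reach the boundary, and it counts only the nodal regions which collapse on the maximum point.

\begin{theorem}\label{thm:gen}
Let $(u_p)$ be solutions of \eqref{P} with $\|\nabla u_p\|_2=o(p)$. Let $m\ge1$ and assume that, for every $\delta>0$ and for $p$ large, at most $m-1$ nodal regions of $u_p$ are contained in $B(x_p,e^{-\delta p})$. Then
\begin{itemize}
\item[i)] $\limsup_{p\to+\infty}\ p\int_{\Omega\cap B(x_p,e^{-\delta p})}|u_p|^{p+1}dx<+\infty$ for every $\delta>0$;
\item[ii)] $\limsup_{p\to+\infty}\|u_p\|_\infty\le M_m$.
\end{itemize}
\end{theorem}

For comparison, \eqref{EB} means $\|\nabla u_p\|_2=O(p^{-1/2})$ and allows a bounded number of bubbles. Our hypothesis leaves room for $o(p^3)$ of them.

We also describe the case of equality. This yields, in any domain and with any number of levels, the kind of profile found in \cite{DIP} under symmetry assumptions.

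\begin{theorem}\label{thm:rig}
In the situation of Theorem \ref{thm:gen} suppose that $\|u_p\|_\infty\to M_m$. Fix $0<\ep<b_m-a_m$ and put $\mathcal B_p=B(x_p,e^{-\ep p})$. Then, as $p\to+\infty$:
\begin{itemize}
\item[i)] exactly $m$ nodal regions $D_1,\dots,D_m$ meet $\mathcal B_p$, the sign of $u_p$ in $D_j$ is $(-1)^{j-1}$, and for $j<m$ the region $D_{j+1}$ surrounds $D_j$, the transition taking place at $|x-x_p|=e^{-(b_m-b_j+o(1))p}$;
\item[ii)] $\displaystyle\sup_{D_j\cap\mathcal B_p}|u_p|\to M_me^{-2a_j}$ and $\displaystyle p\int_{D_j\cap\mathcal B_p}|u_p|^{p+1}dx\to\frac\pi2M_m^2(\kappa_j^2-\kappa_{j-1}^2)$;
\item[iii)] there are radii $r_{j,p}=e^{-(b_m-a_j+o(1))p}$ such that
\[
p\,r_{j,p}^2\,|u_p(x_p+r_{j,p}x)|^{p-1}\to e^{V_j(x)}:=\frac{2\theta_j^2|x|^{\theta_j-2}}{(1+|x|^{\theta_j})^2}
\]
locally uniformly in $\R^2\setminus\{0\}$.
\end{itemize}
\end{theorem}

Here $V_j$ solves $-\Delta V_j=e^{V_j}-2\pi(\theta_j-2)\delta_0$. It is the regular bubble for $j=1$ and a singular one for $j\ge2$.

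The main difficulty is that, without \eqref{EB}, bubbles cannot be extracted one at a time, as is done in \cite{DIP,WWWZ}. We work instead with the Hopf differential $u_z^2$. Its classical $\bar\partial$ equation gives a weak $L^1$ estimate which is insensitive to the number of bubbles. From it we deduce that, on most scales, there is a circle around $x_p$ on which $u$ does not vanish. If there are few nodal regions, $u$ then has one sign on a long annulus, and this bounds the energy inside the annulus.

For the sharp constant we follow the circular mean of $u_p$ on the scale $p^{-1}\log|x-x_p|$. The limit is a path between two exponential barriers which gains speed at every turn. The nodal regions limit the number of turns, and the radial path is the slowest one. Relations between heights and logarithmic scales also appear in \cite{IS} and, for finite bubble trees, in \cite[Theorem 1.8]{WWWZ}.

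Section \ref{sec:loc} contains the local estimates. In Section \ref{sec:bd} we deal with the boundary and prove the uniform bound. Section \ref{sec:max} gives the sharp constant and Section \ref{sec:rig} treats the case of equality. Some consequences and open questions are collected in Section \ref{sec:open}.

\section{Local estimates without a bound on the number of bubbles}\label{sec:loc}

We write $B_r=B(0,r)$ and $B=B_1$. In this section all constants are absolute. We begin with a lower bound for the energy of a peak; a similar argument is used in \cite[Lemma 2.4]{WWWZ}.

\begin{lemma}\label{lem:peak}
Let $p\ge2$, $A>0$ and $\mu^2=8A^{1-p}/p$. If $v\ge0$ is continuous, $v(x_0)=A$ and $-\Delta v\le A^p$ in $B(x_0,\mu)$ in the sense of distributions, then $p\int_{B(x_0,\mu)}v^{p+1}dx\ge\pi A^2$.
\end{lemma}

\begin{proof}
The function $v+A^p|x-x_0|^2/4$ is subharmonic, so the mean of $v$ on $B(x_0,\mu)$ is at least $A(1-1/p)$. Apply Jensen's inequality and $(1-1/p)^{p+1}\ge1/8$.
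\end{proof}

In the rest of the section $p$ is larger than an absolute constant, and $u\in C^2(B)$ satisfies
\begin{equation}\label{loc}
-\Delta u=K|u|^{p-1}u\ \text{ in }B,\qquad\int_B\big(|\nabla u|^2+|u|^{p+1}\big)dx\le p^3,
\end{equation}
where $\frac12\le K\le2$ and $|\nabla K|\le1$. The weight $K$ will be needed only to flatten the boundary. For $t\le0$ set $U(t,\vt)=p\,u(e^{t+i\vt})$ and let $\bar U(t)$ be its mean in $\vt$, so that
\begin{equation}\label{flux}
\bar U'(t)=-\frac p{2\pi}\int_{B_{e^t}}K|u|^{p-1}u\,dx .
\end{equation}
We put $Q_t=(t-2,t+2)\times S^1$, $Q_t'=(t-1,t+1)\times S^1$ and
\begin{gather*}
P(t)=\frac{2p^2}{\pi(p+1)}\int_{B_{e^t}}K|u|^{p+1}dx,\qquad N=P(0)\le2p^4,\\
\omega(t)=p^{-5}+\int_{-\infty}^0e^{-|t-t'|}\,dP(t'),\qquad\mathfrak m(t)=\int_{Q_t}|\Delta U| .
\end{gather*}
By Lemma \ref{lem:peak}, if $K\equiv1$ and $A=|u(0)|=\|u\|_{L^\infty(B)}\geq1$, then
\begin{equation}\label{Plow}
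P(t)\ge A^2\qquad\text{whenever }\mu\le e^t\le1 .
\end{equation}

\begin{lemma}\label{lem:hopf}
For $t\le-10\log p$ we have
\begin{gather}
\int_{Q_t}\Big(|U_\vt|+\big||U_t|-\sqrt{P(t)}\big|\Big)\le C\sqrt{\omega(t)},\qquad\mathfrak m(t)\le C\omega(t),\label{h1}\\
\big|\sqrt{P(t)}-|\bar U'(t)|\big|\le C\big(\sqrt{\omega(t)}+\mathfrak m(t)\big).\label{h2}
\end{gather}
If moreover $u$ has a zero on every circle $|x|=e^{t'}$ with $|t'-t|<2$, then
\begin{equation}\label{h3}
P(t)\le C\big(\omega(t)^{3/2}+\omega(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Proof of \eqref{h1}.} Let $G=K|u|^{p+1}/(p+1)$ in $B$ and $G=0$ outside. By \eqref{loc},
\[
\partial_{\bar z}(u_z^2)=\tfrac12u_z\Delta u=-\tfrac12\partial_zG+\tfrac12G\,\partial_z\log K\quad\text{in }B.
\]
Let $\mathcal Cg=\frac1{\pi z}*g$ be the Cauchy transform and $\mathcal Hg=\partial_z\mathcal Cg=-\mathrm{p.v.}\frac1{\pi z^2}*g$ the Beurling transform. Then
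\[
\phi=u_z^2+\tfrac12\mathcal HG-\tfrac12\mathcal C(G\,\partial_z\log K)
\]
is holomorphic in $B$. Since $\mathcal H$ is of weak type $(1,1)$ (see \cite{St}), for every measurable set $X$
\begin{equation}\label{kol}
\int_X|\mathcal Hg|^{1/2}dx\le C|X|^{1/2}\|g\|_1^{1/2}.
\end{equation}
Hence $\int_B|\phi|^{1/2}\le Cp^{3/2}$, and $|\phi|\le Cp^3$ in $B_{1/2}$ because $|\phi|^{1/2}$ is subharmonic. The mean of $|z|^2|\mathcal Cg|$ on $Q_t$ is at most $Ce^t\|g\|_1$. Therefore, with $z$ the point of $B$ corresponding to a point of $Q_t$,
\[
(U_t-iU_\vt)^2=4p^2z^2u_z^2=\frac{2p^2}\pi\,\mathrm{p.v.}\!\int\frac{z^2G(w)}{(z-w)^2}\,dw+\mathcal R,
\]
where $\int_{Q_t}|\mathcal R|\le Cp^5e^t\le Cp^{-5}$.

We split the integral according to $t'=\log|w|$. For $t'<t-3$ we have $z^2/(z-w)^2=1+O(e^{t'-t})$, so this part equals $P(t-3)+O(\omega(t))=P(t)+O(\omega(t))$. For $t'>t+3$ the kernel is $O(e^{2(t-t')})$, so this part is $O(\omega(t))$. To the remaining part we apply \eqref{kol}. We obtain
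\[
\int_{Q_t}\big|(U_t-iU_\vt)^2-P(t)\big|^{1/2}\le C\sqrt{\omega(t)} .
\]
For real $\xi,\eta$ and $q\ge0$ one has $|(\xi-i\eta)^2-q^2|\ge\eta^2+(|\xi|-q)^2$, and the first estimate in \eqref{h1} follows. The second one follows from $|u|^p\le|u|^{p+1}+1$ and $pe^{2t}\le p^{-5}$.

\emph{Step 2. Proof of \eqref{h2} and \eqref{h3}.} For every function $Z$ and $0<\rho\le1$,
\begin{equation}\label{interp}
\|\nabla Z\|_{L^1(Q_t')}\le C\big(\rho\|\Delta Z\|_{L^1(Q_t)}+\rho^{-1}\|Z\|_{L^1(Q_t)}\big).
\end{equation}
Indeed, cutting off the fundamental solution at scale $\rho$ gives $Z=\Gamma_\rho*\Delta Z+\varphi_\rho*Z$, with kernels supported in $B_\rho$, $\|\nabla\Gamma_\rho\|_1=C\rho$ and $\|\nabla\varphi_\rho\|_1=C/\rho$.

Take $Z=U-\bar U$ and $\rho=1$. By Poincar\'e's inequality on circles and \eqref{h1}, $\|U_t-\bar U'\|_{L^1(Q_t')}\le C(\mathfrak m+\sqrt\omega)$. The oscillation of $\bar U'$ on $(t-2,t+2)$ is at most $\mathfrak m/2\pi$. Together with \eqref{h1} this gives \eqref{h2}.

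If $u$ vanishes on every circle, then $\|U\|_{L^1(Q_t)}\le2\pi\|U_\vt\|_{L^1(Q_t)}\le C\sqrt\omega$. Taking $Z=U$ and $\rho=\min\{1,\omega^{-1/4}\}$ in \eqref{interp}, we get $\|U_t\|_{L^1(Q_t')}\le C(\omega^{3/4}+\omega^{1/2})$. Now \eqref{h3} follows from \eqref{h1}.
\end{proof}

We call $t$ \emph{regular} if
\[
t\le-10\log p,\qquad P(t)\ge1,\qquad\omega(t)\le\ep_0P(t)^{2/3},
\]
where $\ep_0$ is an absolute constant. By \eqref{h2} and \eqref{h3} we can fix $\ep_0$ so small that every regular $t$ has these two properties:
\begin{itemize}
\item[$(\mathcal R_1)$] $u$ does not vanish on some circle $|x|=e^{t'}$ with $|t'-t|<2$;
\item[$(\mathcal R_2)$] $\sqrt{P(t)}\le C\big(|\bar U'(t)|+\mathfrak m(t)\big)$.
\end{itemize}

\begin{lemma}\label{lem:reg}
The set of the $t\le0$ which satisfy $P(t)\ge1$ and are not regular has measure at most $C(N^{1/3}+\log^2p)$.
\end{lemma}

\begin{proof}
Consider the intervals $J_k=\{t\le0:2^k\le P(t)<2^{k+1}\}$, $k\ge0$. At most $C\log p$ of them are nonempty. We discard the points within $10\log p$ of their endpoints, a set of measure at most $C\log^2p$. At the other points of $J_k$,
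\[
\omega(t)\le p^{-5}+p^{-10}N+\int_{J_k}e^{-|t-t'|}dP(t')\le\frac{\ep_0}2+\int_{J_k}e^{-|t-t'|}dP(t').
\]
The last term has integral at most $2^{k+1}$ in $t$. By Chebyshev's inequality, those of these points which are not regular have measure at most $4\ep_0^{-1}2^{k/3}$. Now sum over $2^k\le N$.
\end{proof}

The main estimate of this section bounds the energy in terms of the number of nodal regions.

\begin{proposition}\label{prop:energy}
Let $K\equiv1$, $m\ge1$ and $L\ge C_1(N^{1/3}+\log^2p+m)$, where $C_1$ is a large absolute constant. If at most $m-1$ nodal regions of $u$ are contained in $B_{e^{-L}}$, then
\[
P(-2L)\le C\,m^2\,(p/L)^2\,e^{12L/p}.
\]
\end{proposition}

\begin{proof}
The right hand side is larger than $1$ for a suitable $C$, so we may assume $P(-2L)\ge1$. Let $R^\pm$ be the set of the $t<-L$ such that $\pm u>0$ somewhere on $|x|=e^t$. A nodal region contained in $B_{e^{-L}}$ contributes an interval to $R^+$ or to $R^-$. All the other nodal regions of a given sign contribute, together, at most one interval, with right endpoint $-L$. So $R^+$ and $R^-$ have altogether at most $2m$ boundary points in $(-\infty,-L)$.

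Let $\ell=L/(10m)\ge4$. The points of $(-2L,-L)$ within $\ell$ of these boundary points or of $-L$ have measure at most $L/2$. By Lemma \ref{lem:reg} the points of $(-2L,-L)$ which are not regular have measure at most $L/4$. Hence there is a regular $t\in(-2L,-L)$ such that $I=(t-\ell,t+\ell)\subset(-3L,-L)$ contains no boundary point of $R^\pm$. By $(\mathcal R_1)$ one of the sets $R^\pm$ is disjoint from $I$. So we may assume $u\ge0$ on the corresponding annulus, and then $\bar U$ is nonnegative and concave on $I$.

Let $S=\sup_I\bar U$. By concavity $\bar U\ge S/2$ on an interval of length $\ell$. Jensen's inequality and \eqref{loc} give $e^{-6L}(S/2p)^{p+1}\le p^3$, whence $S\le Cpe^{6L/p}$. Again by concavity, $|\bar U'|\le2S/\ell$ on $[t-2,t+2]$. Since $\Delta U\le0$ in $Q_t$,
\[
\mathfrak m(t)=2\pi\big(\bar U'(t-2)-\bar U'(t+2)\big)\le8\pi S/\ell .
\]
By $(\mathcal R_2)$ we conclude that $\sqrt{P(-2L)}\le\sqrt{P(t)}\le CS/\ell$.
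\end{proof}

We finally show that a high peak forces the energy to grow. The argument is a variant of the monotonicity formula of \cite{Pa}.

\begin{lemma}\label{lem:growth}
Let $K\equiv1$ and $A=|u(0)|=\|u\|_{L^\infty(B)}$. Then
\[
A^4\le Ce^{8|t|/p}\big(1+P(t)\big)\qquad\text{for all }t\le0 .
\]
\end{lemma}

\begin{proof}
Write $u$ in the variables $(t,\vt)$, and set $\Pi=\pi P/(2p^2)$ and $H(t)=\int u^2d\vt$. The Pohozaev identity and the equation give
\[
\int(u_t^2-u_\vt^2)\,d\vt+2\Pi'=4\Pi,\qquad\tfrac12H''=\int(u_t^2+u_\vt^2)\,d\vt-(p+1)\Pi' .
\]
Thus $\frac12H''+(p+3)\Pi'-4\Pi\ge0$. With $\gamma=4/(p+3)$ this reads
\[
(e^{-\gamma t}\Pi)'\ge-\frac{e^{-\gamma t}H''}{2(p+3)} .
\]
Let $t_1\le t-2p$. Take a cutoff $\eta$ which increases from $0$ to $1$ on $[t_1,t_1+p]$ and decreases from $1$ to $0$ on $[t-p,t]$, with $|\eta'|\le C/p$ and $|\eta''|\le C/p^2$. Multiplying by $\eta$ and integrating by parts,
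\[
e^{-\gamma t_1}P(t_1)\le Ce^{-\gamma t}P(t)+\frac Cp\int_{t_1}^te^{-\gamma t'}H(t')\,dt' .
\]
By H\"older's inequality and \eqref{loc}, $\int_{t'-1}^{t'}H\le Ce^{-4t'/(p+1)}$. Hence, for some $C_*\ge1$,
\begin{equation}\label{mono}
P(t_1)\le C_*e^{\gamma(t_1-t)}P(t)+C_*e^{-4t_1/(p+1)} .
\end{equation}

We may assume $A^2>2C_*$. By \eqref{Plow} we have $A^2\le N\le2p^4$. Define $t_1<0$ by $2C_*e^{-4t_1/(p+1)}=A^2$. If $t_1>t-2p$, then $A^2\le Ce^{4|t|/p}$ and we are done. Otherwise \eqref{mono} applies. Since $e^{2t_1}\ge2^{(p+1)/2}A^{-p-1}\ge\mu^2$, we have $P(t_1)\ge A^2$. Moreover $e^{\gamma t_1}\le CA^{-2}A^{4/(p+3)}\le CA^{-2}$. So \eqref{mono} gives $A^4\le Ce^{-\gamma t}P(t)$.
\end{proof}

\section{Analysis near the boundary and the uniform bound}\label{sec:bd}

From now on $u$ solves \eqref{P}, so that $\|\nabla u\|_2^2=\int_\Omega|u|^{p+1}$, and the constants may depend on $\Omega$. The first lemma is a local form of the boundary estimate of de Figueiredo, Lions and Nussbaum \cite{DLN}.

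\begin{lemma}\label{lem:collar}
If $p\ge2$ and $u$ has no zeros in $\Omega_d=\{x\in\Omega:\dist(x,\partial\Omega)<d\}$, then $\|\nabla u\|_2^2\le C(\Omega,d)\,p$.
\end{lemma}

\begin{proof}
We may assume $u>0$ near the component of $\partial\Omega$ under consideration. Let $B(x,2r)$ be a disc in this part of $\Omega_d$, and let $\varphi$ be a cutoff in it, equal to $1$ on $B(x,r)$. Testing the equation with $\varphi^4$ and using $u^2\le u^p+1$, we get $\int u^p\varphi^4\le C\int u\varphi^2\le\frac12\int u^p\varphi^4+C$. Thus
\begin{equation}\label{L1}
\int_{B(x,r)}u^p\le C(r).
\end{equation}

Fix $\rho<d/20$, small in terms of $\Omega$. Then, whenever $\dist(z,\Omega)=\rho$, the set $\Omega\cap B(z,10\rho)$ is connected, and a ray from $z$ which enters $\Omega$ inside $B(z,10\rho)$ stays in $\Omega$ until it leaves this disc. For $\rho<\lambda\le3\rho$ and $x\in\Sigma_\lambda=\Omega\cap B(z,\lambda)$ set
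\[
u_\lambda(x)=u\big(z+\lambda^2(x-z)/|x-z|^2\big).
\]
Then $u_\lambda>0$ and $-\Delta u_\lambda=(\lambda/|x-z|)^4u_\lambda^p\ge u_\lambda^p$ in $\Sigma_\lambda$. Moreover $u_\lambda\ge u$ on $\partial\Sigma_\lambda$, with strict inequality on $\partial\Omega\cap B(z,\lambda)$. The method of moving spheres \cite{LZ}, started and continued by the maximum principle in domains of small measure \cite{BN}, gives $u_\lambda\ge u$ in $\Sigma_\lambda$ for all these $\lambda$. So $u$ is nondecreasing along the rays from $z$ in $\Omega\cap B(z,3\rho)$.

If $\dist(x,\partial\Omega)<\rho/2$, the admissible centers $z$ with $|x-z|<2\rho$ are seen from $x$ under an angle bounded from below. Hence $u\ge u(x)$ in a circular sector with vertex $x$, radius $\rho$ and fixed opening. By \eqref{L1}, $u(x)^p\le C$. Thus $u$ and $\Delta u$ are bounded in $\Omega_{\rho/2}$ independently of $p$, and $|\nabla u|\le C$ on $\partial\Omega$. The Pohozaev identity
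\[
\frac2{p+1}\int_\Omega|u|^{p+1}dx=\frac12\int_{\partial\Omega}(x\cdot\nu)|\nabla u|^2d\sigma
\]
concludes the proof.
\end{proof}

Let $A=\|u\|_\infty=|u(x_0)|$, $\mu^2=8A^{1-p}/p$ and $\rho=\min\{1,\dist(x_0,\partial\Omega)\}$. Lemma \ref{lem:peak} applies to $|u|$ extended by zero, and gives
\begin{equation}\label{peakglob}
p\int_{\Omega\cap B(x_0,\mu)}|u|^{p+1}dx\ge\pi A^2 .
\end{equation}
The next lemma needs no information on the nodal set.

\begin{lemma}\label{lem:dist}
If $p$ is large, $A\ge1$ and $\|\nabla u\|_2\le p$, then
\[
\log\frac1{\rho+\mu}\le C\Big(\big(p\|\nabla u\|_2^2\big)^{1/3}+\log^2p\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\rho+\mu$ is small. Let $\xi\in\partial\Omega$ be closest to $x_0$. Take a conformal chart $\psi$ from the upper half of $B$ into $\Omega$, smooth up to the diameter, which maps the diameter into $\partial\Omega$ and $0$ to $\xi$. We can arrange that $|\psi'(0)|=\varrho\le1$ depends only on $\Omega$ and that $K=|\psi'|^2/\varrho^2$ satisfies $\frac12\le K\le2$, $|\nabla K|\le1$.

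Extend $K$ evenly and $w=\varrho^{2/(p-1)}u\circ\psi$ oddly to $B$. Then $w$ satisfies \eqref{loc}, with $N\le Cp\|\nabla u\|_2^2$. By \eqref{peakglob}, and since the reflection doubles the energy, $P(t)\ge1$ for $C(\rho+\mu)\le e^t\le1$. But $w$ vanishes on every circle centered at $0$, so by $(\mathcal R_1)$ no $t$ is regular. Lemma \ref{lem:reg} gives the claim.
\end{proof}

To apply Section \ref{sec:loc} around $x_0$ we use the rescaled solution
\begin{equation}\label{resc}
\tilde u(x)=\rho^{2/(p-1)}u(x_0+\rho x),\qquad x\in B.
\end{equation}
If $\|\nabla u\|_2\le p$, it satisfies \eqref{loc} with $K\equiv1$ and $N\le p\|\nabla u\|_2^2$.

\begin{proposition}\label{prop:unif}
If $p$ is large and $\|\nabla u\|_2\le p$, then $\|u\|_\infty^4\le C(1+p\|\nabla u\|_2^2)$. If in addition $u$ has at most $m$ nodal regions and $m\le p$, then $\|u\|_\infty\le C\sqrt m$.
\end{proposition}

\begin{proof}
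We may assume $A\ge1$. By Lemma \ref{lem:dist}, $\rho+\mu\ge e^{-Cp}$. If $\mu\ge\rho$ this gives $A\le C$. Otherwise $A\le C|\tilde u(0)|$, and Lemma \ref{lem:growth} with $t=0$ gives the first estimate. For the second one we apply Proposition \ref{prop:energy} to $\tilde u$ with $L=3C_1p$, which is allowed since $N\le p^3$ and $m\le p$. It gives $P(-2L)\le Cm^2$, and Lemma \ref{lem:growth} with $t=-2L$ gives $A^4\le Cm^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} i)]
By Lemma \ref{lem:collar}, $\|\nabla u\|_2^2\le Cp$. For $p$ in a bounded interval the claim follows from \eqref{peakglob}. For $p$ large Proposition \ref{prop:unif} gives $\|u\|_\infty\le C\sqrt p$, and also $\|u\|_\infty\le C\sqrt m$ if $m\le p$.
\end{proof}

\section{Asymptotic analysis about the maximum points and proof of Theorems \ref{thm:main} and \ref{thm:gen}}\label{sec:max}

Let $(u_p)$ be as in Theorem \ref{thm:gen}. We pass to subsequences freely, so we may assume $\|u_p\|_\infty\to A\in[0,+\infty]$. If $A\le1$ both assertions are trivial. Let then $A>1$.

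The radius $\mu$ is now exponentially small in $p$, so Lemma \ref{lem:dist} gives $\rho=e^{-o(p)}$. The rescaling \eqref{resc} about $x_p$ therefore changes heights and energies by factors tending to $1$, and distances by a factor $e^{o(p)}$. It affects neither the hypothesis on the nodal regions nor the conclusions of Theorems \ref{thm:gen} and \ref{thm:rig}. Hence we may assume that $x_p=0$ and that $u_p$ satisfies \eqref{loc} with $K\equiv1$ and $N=o(p^3)$.

Proposition \ref{prop:energy} with $L=\delta p/2$ gives
\begin{equation}\label{Pbd}
\limsup_{p\to+\infty}P(-\delta p)<+\infty\qquad\text{for every }\delta>0 .
\end{equation}
This is Theorem \ref{thm:gen} i). By Lemma \ref{lem:growth} it follows that $A<+\infty$. We put $T=\frac12\log A$, and we have to show that $T\le b_m$.

For $\tau>0$ define
\[
y_p(\tau)=\frac{\bar U(-p\tau)}p,\qquad P_p(\tau)=P(-p\tau),\qquad\sigma_p(\tau)=y_p'(\tau).
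\]
Thus $y_p(\tau)$ is the mean of $u_p$ on the circle $|x|=e^{-p\tau}$, and by \eqref{flux}
\begin{equation}\label{sig}
\sigma_p(\tau)=\frac p{2\pi}\int_{|x|<e^{-p\tau}}|u_p|^{p-1}u_p\,dx .
\end{equation}

\begin{lemma}\label{lem:limit}
Up to a subsequence, $P_p\to\mathcal P$ and $\sigma_p\to\sigma$ pointwise, and $y_p\to y$ locally uniformly, in $(0,+\infty)$. The function $\mathcal P$ is nonincreasing, $y$ is locally Lipschitz and $y'=\sigma$ a.e. Let $\mathcal T$ be the set of continuity points of $\mathcal P$. Then:
\begin{itemize}
\item[(a)] $4e^{2\tau_1}|\sigma(\tau_1)-\sigma(\tau_2)|\le\mathcal P(\tau_1)-\mathcal P(\tau_2)$ for $0<\tau_1<\tau_2$;
\item[(b)] $\sigma^2=\mathcal P$ on $\mathcal T$;
\item[(c)] $|y(\tau)|\le e^{2\tau}$ for all $\tau>0$;
\item[(d)] $y=A$ and $\sigma=\mathcal P=0$ on $(T,+\infty)$, while $\mathcal P>0$ on $(0,T)$;
\item[(e)] for every $\tau>0$ there are circles $\Gamma_p(\tau)=\{|x|=e^{t}\}$, with $|t+p\tau|<2$, on which $u_p\to y(\tau)$ uniformly.
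\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda^p=p^{-2}e^{2p\tau_1}$, so that $\Lambda\to e^{2\tau_1}$. Integrating $|u_p|^p\le|u_p|^{p+1}/\Lambda+\Lambda^p$ on the annulus $e^{-p\tau_2}<|x|<e^{-p\tau_1}$, we obtain
\begin{equation}\label{var}
\int_{\tau_1}^{\tau_2}|\sigma_p'|\le\frac{p+1}{4p\Lambda}\big(P_p(\tau_1)-P_p(\tau_2)\big)+\frac1{2p}.
\end{equation}
For $\tau>T$ the quantities $P_p(\tau)$, $\sigma_p(\tau)$ and $y_p(\tau)-u_p(0)$ are exponentially small, because $|u_p|\le u_p(0)\to e^{2T}$. By \eqref{Pbd}, \eqref{var} and Helly's theorem we get the convergence, (a) and the first part of (d).

For $\ep\in(0,\tau)$,
\[
\omega(-p\tau)\le p^{-5}+P_p(\tau-\ep)-P_p(\tau+\ep)+e^{-\ep p}N .
\]
So $\omega(-p\tau)$ is bounded, and it tends to $0$ if $\tau\in\mathcal T$. Now (b) follows from \eqref{h1} and \eqref{h2}. By \eqref{h1} there is also a circle in $Q_{-p\tau}$ on which the oscillation of $U=pu_p$ is bounded. This gives (e).

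By Jensen's inequality and \eqref{loc}, $\int_0^\infty e^{-2p\tau}|y_p(\tau)|^{p+1}d\tau\le p^2$, which gives (c). Finally, if $\mathcal P(\tau)=0$ for some $\tau<T$, then $y$ is constant on $[\tau,+\infty)$ by (b). So $y(\tau)=A>e^{2\tau}$, against (c).
\end{proof}

It is convenient to read the profile from the peak outwards. We set
\[
Y(s)=A^{-1}y(T-s),\qquad0\le s<T,
\]
so that $Y(0)=1$ and $|Y(s)|\le e^{-2s}$.

\begin{lemma}\label{lem:turn}
There are points $0=s_1<s_2<\cdots$, with no accumulation point in $[0,T)$, which divide $(0,T)$ into intervals $I_j$, with left endpoint $s_j$, such that
\begin{equation}\label{speed}
(-1)^jY'\ge4\sum_{i=1}^je^{-2s_i}\qquad\text{a.e. in }I_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_1<\tau_2$ be in $\mathcal T$, with $\tau_1<T$ and $\sigma(\tau_1)\sigma(\tau_2)\le0$. By (b) and (d), $\sigma(\tau_1)\neq0$. By (a) and (b),
\[
4e^{2\tau_1}\big(|\sigma(\tau_1)|+|\sigma(\tau_2)|\big)\le\sigma(\tau_1)^2-\sigma(\tau_2)^2,
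\]
that is, $|\sigma(\tau_1)|\ge|\sigma(\tau_2)|+4e^{2\tau_1}$. On $\mathcal T$ the function $|\sigma|$ is nonincreasing and locally bounded. So $\sigma$ changes sign finitely many times in $\mathcal T\cap[\delta,T)$, for every $\delta>0$. Let $T-s_2>T-s_3>\cdots$ be the points where this happens. When $\tau$ decreases through $T-s_i$, $i\ge1$, the function $|\sigma|$ increases by at least $4Ae^{-2s_i}$. Finally $Y$ is decreasing in $I_1$, since $Y(s)\le e^{-2s}<Y(0)$ for $s>0$.
\end{proof}

We say that $I_j$ is \emph{closing} if $(-1)^jY>0$ somewhere in $I_j$. If $I_j$ is not closing and is not the last interval, then $(-1)^{j+1}Y(s_{j+1})\ge0$, and so $I_{j+1}$ is closing by \eqref{speed}.

\begin{lemma}\label{lem:count}
At most $m-1$ of the intervals $I_j$ are closing.
\end{lemma}

\begin{proof}
Consider any finite collection of closing intervals. In each of them choose $s_j^*\in I_j$ with $(-1)^jY(s_j^*)>0$. By (e), $u_p$ has the sign $(-1)^j$ on the circle $\Gamma_j=\Gamma_p(T-s_j^*)$.

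Take $s'<s_j<s''<s_j^*$ close to $s_j$, with $T-s',T-s''\in\mathcal T$. Then $(-1)^{j-1}\big(\sigma(T-s'')-\sigma(T-s')\big)>0$. By \eqref{sig}, $u_p$ takes the sign $(-1)^{j-1}$ at some point of the annulus $e^{-p(T-s')}<|x|<e^{-p(T-s'')}$. The nodal region of this point cannot meet $\Gamma_j$, so it lies inside $\Gamma_j$. It does not lie inside any $\Gamma_i$ with $i<j$, provided $s'$ was chosen larger than the corresponding $s_i^*$.

These nodal regions are therefore distinct, and they are all contained in $B_{e^{-\delta p}}$ for some $\delta>0$.
\end{proof}

\begin{proposition}\label{prop:path}
We have $T\le b_m$. If $T=b_m$, then $Y$ is the piecewise affine function with nodes
\[
Y(a_j)=(-1)^{j-1}e^{-2a_j}\quad(j=1,\dots,m),\qquad Y(b_m)=0 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:count} there are finitely many intervals $I_j$, so $Y$ extends continuously to $[0,T]$. Let $c_1=0$, and let $c_2<\dots<c_{n+1}\le T$ be the right endpoints of the closing intervals. Thus $n\le m-1$.

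Each $(c_i,c_{i+1})$ consists of a closing interval, possibly preceded by one which is not closing. In both cases the total variation of $Y$ on it is at most $|Y(c_i)|+|Y(c_{i+1})|$. If $c_{n+1}<T$, then $(c_{n+1},T)$ is a single interval which is not closing, and the variation of $Y$ on it is at most $|Y(c_{n+1})|$. Let $k_i=4\sum_{l\le i}e^{-2c_l}$. By \eqref{speed},
\begin{gather}
k_i(c_{i+1}-c_i)\le e^{-2c_i}+e^{-2c_{i+1}}\quad(i\le n),\label{blk}\\
k_{n+1}(T-c_{n+1})\le e^{-2c_{n+1}} .\label{last}
\end{gather}

We claim that $c_i\le a_i$ for $i\le n+1$. This is true for $i=1$. If it holds up to $i\le n$, then $k_i\ge\kappa_i\geq4$. The function $s\mapsto\kappa_is+e^{-2s}$ is increasing for $s\ge0$, so \eqref{blk} and \eqref{rec} give
\[
\kappa_ic_{i+1}-e^{-2c_{i+1}}\le\kappa_ic_i+e^{-2c_i}\le\kappa_ia_i+e^{-2a_i}=\kappa_ia_{i+1}-e^{-2a_{i+1}} .
\]
Hence $c_{i+1}\le a_{i+1}$. In the same way \eqref{last} gives $\kappa_{n+1}T\le\kappa_{n+1}a_{n+1}+e^{-2a_{n+1}}$, that is, $T\le b_{n+1}\le b_m$.

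If $T=b_m$, then $n=m-1$, $c_m=a_m$ and $k_m=\kappa_m$. The last equality forces $c_i=a_i$ for all $i$. So equality holds in \eqref{blk} and \eqref{last}. This means that $|Y(a_i)|=e^{-2a_i}$, $Y(T)=0$, and $|Y'|=\kappa_i$ a.e. between $a_i$ and the next node. By \eqref{speed} there is no further turning point, and $Y$ is as stated.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gen} and \ref{thm:main}]
Theorem \ref{thm:gen} i) is \eqref{Pbd}, and ii) follows from $A=e^{2T}\le e^{2b_m}=M_m$. If $u_p\in\mathcal S_p(m,d)$, then $\|\nabla u_p\|_2=O(\sqrt p)$ by Lemma \ref{lem:collar}, and at least one nodal region is not contained in $B(x_p,e^{-\delta p})$ for $p$ large. So Theorem \ref{thm:gen} applies and gives Theorem \ref{thm:main} ii). Part i) was proved in Section \ref{sec:bd}.
\end{proof}

\section{The extremal case: proof of Theorem \ref{thm:rig}}\label{sec:rig}

We keep the notation of Section \ref{sec:max}, with $A=M_m$ and $T=b_m$. By Proposition \ref{prop:path}, $Y$ vanishes exactly at $b_1,\dots,b_m$. Moreover $\mathcal P(T-s)=A^2\kappa_j^2$ for $a_j<s<a_{j+1}$, where for $j=m$ the right endpoint is $b_m$.

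We shall use two known facts. The first is the standard $\ep$-regularity lemma, see \cite[Lemma 2.1]{WWWZ}: if $W\ge0$ satisfies $-\Delta W\le W^2$ in a disc of radius $r$, and its integral there is below an absolute constant, then $W\le Cr^{-2}$ in a smaller concentric disc of comparable radius.

The second concerns solutions of $-\Delta V=e^V$ in $\R^2\setminus\{0\}$ with $e^V\in L^1(\R^2)$. They satisfy $V=(\theta-2)\log|x|+O(1)$ near $0$, for some $\theta>0$ (\cite{CW}). If $\theta>2$ is not an even integer, then $e^V$ is a dilation of $2\theta^2|x|^{\theta-2}(1+|x|^\theta)^{-2}$ (\cite{PT}). For this reason we need the following elementary bounds (compare \cite{IS}).

\begin{lemma}\label{lem:theta}
For $j\ge2$ we have $8j-6<\theta_j<8j-4$. In particular $\theta_j$ is not an even integer.
\end{lemma}

\begin{proof}
We have $\theta_1=2$. Let $x=\theta_j+2=\kappa_je^{2a_j}$ and $x'=\theta_{j+1}-2=\kappa_je^{2a_{j+1}}$. By \eqref{rec}, $\xi:=\log(x'/x)=2/x+2/x'$. The inequalities
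\[
\frac{2(x'-x)}{x+x'}<\xi<\frac{x'-x}2\Big(\frac1x+\frac1{x'}\Big)
\]
give $4<x'-x<2+2\cosh\xi$. By induction $x\ge8j-4$ and $x'>8j$, so $\xi<3/(4j)$ and $2\cosh\xi<2+j^{-2}$. Hence $8<\theta_{j+1}-\theta_j<8+j^{-2}$, and we conclude because $\sum j^{-2}<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
\emph{Step 1. Nodal regions and energies.} Let $D_1$ be the nodal region containing $0$. For $2\le j\le m$ let $D_j$ be the one containing the circle $\Gamma_p(T-a_j)$, on which $u_p$ has the sign $(-1)^{j-1}$. For $j<m$ the region $D_j$ lies inside $\Gamma_p(T-a_{j+1})$. So $D_1,\dots,D_{m-1}$ are distinct and exponentially small, and by hypothesis no other nodal region is contained in any $B_{e^{-\delta p}}$.

Let $b_{j-1}<s'<a_j<s''<b_j$. Consider the annulus between $\Gamma_p(T-s')$ and $\Gamma_p(T-s'')$, or, if $j=1$, the disc bounded by the second circle. On its boundary $u_p$ has the sign $(-1)^{j-1}$. If $u_p$ took the opposite sign inside, there would be a further small nodal region. So by the maximum principle the annulus is contained in $D_j$. As $s'$ and $s''$ are arbitrary, this proves i).

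The function $\mathcal P$ is constant between consecutive points $T-a_j$, and it jumps by $A^2(\kappa_j^2-\kappa_{j-1}^2)$ at $T-a_j$. This gives the energies in ii).

For $j=1$ the height is $A$. Assertion iii) for $j=1$ is the usual blow-up at the maximum point (\cite{AG} and \cite[Proposition 2.2, Step 1]{DIP}); the finiteness of the limit mass comes here from \eqref{Pbd}. From now on we fix $j\ge2$ and, changing sign if necessary, we assume $u_p>0$ in $D_j$.

\emph{Step 2. Heights.} Put $h=Ae^{-2a_j}$ and $q=A\kappa_{j-1}=(\theta_j-2)h$. Fix $s',s''$ as in Step 1. On the annulus $\mathcal A_p=\{e^{-p(T-s')}<|x|<e^{-p(T-s'')}\}\subset D_j$ consider the measure $d\nu_p=\frac p{2\pi}u_p^p\,dx$. Across $\mathcal A_p$ the flux $\sigma_p$ increases from $-q+o(1)$ to $q+4h+o(1)$, and $P$ increases from $q^2+o(1)$ to $(q+4h)^2+o(1)$. Therefore
\[
\nu_p(\mathcal A_p)\to2q+4h,\qquad\int_{\mathcal A_p}u_p\,d\nu_p\to h(2q+4h).
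\]
Given $h'<h$, choose $\tau<T-a_j$, close to $T-a_j$, with $e^{2\tau}>h'$. The mass of $\nu_p$ outside $B_{e^{-p\tau}}$ tends to $0$, and the mass of $\{u_p\le h'\}$ inside this disc is at most $p(h'e^{-2\tau})^p\to0$. So $\nu_p(\{u_p\le h'\})\to0$. Since the $\nu_p$-mean of $u_p$ tends to $h$, we get
\begin{equation}\label{conc}
\int_{\mathcal A_p}|u_p-h|\,d\nu_p\to0 .
\end{equation}

Let $D'$ be the part of $D_j$ inside $\Gamma_p(\ep/2)$, and let $h_p^*=\sup_{D'}u_p$. By (e), $u_p\to h$ on $\Gamma_p(T-a_j)$, while $u_p<h$ on $\partial D'$. Suppose that $h_p^*\to h^*>h$, and fix $h''\in(h,h^*)$. Apply Lemma \ref{lem:peak} to the function equal to $\max\{u_p,h\}$ in $D'$ and to $h$ elsewhere. The set where this function is at most $h''$ contributes $O((h''/h_p^*)^{p+1})=o(1)$. Hence
\[
\liminf_{p\to+\infty}\ p\int_{D'\cap\{u_p>h''\}}u_p^{p+1}dx>0 .
\]
This contradicts \eqref{conc}, since the energy of $D'\setminus\mathcal A_p$ tends to $0$. So $h_p^*\to h$, and ii) is proved.

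\emph{Step 3. The mass of $\nu_p$ lives on one scale.} Choose $r_p$ such that the flux $-\bar U'$ vanishes at $t=\log r_p$, with the circle $|x|=r_p$ in $\mathcal A_p$. Then $r_p=e^{-(T-a_j+o(1))p}$, and the mean $h_p$ of $u_p$ on this circle tends to $h$. After the dilation $x\mapsto x/r_p$, and up to a subsequence, $\nu_p$ converges to a finite measure $\nu$ on $\R^2\setminus\{0\}$. Also $-\bar U'(\log r_p+t)$ converges to a nondecreasing function $g(t)$, with $g(-\infty)\le0\le g(+\infty)$.

By \eqref{conc}, $P(\log r_p+t)\to q^2+4h(g(t)+q)$. By \eqref{Pbd} and dominated convergence, $\limsup_p\omega(\log r_p+t)\to0$ as $t\to\pm\infty$. So \eqref{h1} and \eqref{h2} show that both $g(\pm\infty)$ solve $g^2=q^2+4h(g+q)$. Hence
\begin{equation}\label{mass}
g(-\infty)=-q,\qquad g(+\infty)=q+4h,\qquad\nu(\R^2\setminus\{0\})=2q+4h=2h\theta_j .
\end{equation}

Suppose that $\nu$ has an atom of mass $\beta$ at $z\ne0$. We apply \eqref{h2} in the disc $B(r_pz,1/2)$, rescaled to $B$, at the radius corresponding to $r_p\varrho$. Letting $p\to+\infty$ and then $\varrho\to0$, we find in the same way $\beta^2=4h\beta$. So every atom has mass $4h$, and there are finitely many of them.

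\emph{Step 4. The limit profile.} Let
\[
\Psi_p(x)=p\big(u_p(r_px)-h_p\big),\qquad W_p(x)=pr_p^2u_p(r_px)^{p-1}.
\]
By \eqref{h1}, $\Psi_p$ is bounded in $W^{1,1}_{loc}(\R^2\setminus\{0\})$. So it converges in $L^1_{loc}$ to a solution $\Psi$ of $-\Delta\Psi=2\pi\nu$ in $\R^2\setminus\{0\}$. We have $-\Delta W_p\le W_p^2$ and $u_p^{p-1}\le u_p^p+1$. By $\ep$-regularity, $W_p$ is locally bounded away from $0$ and from the atoms. There $\Psi_p\to\Psi$ in $C^1_{loc}$ and, for some $\lambda\ge0$,
\[
W_p=pr_p^2h_p^{p-1}\Big(1+\frac{\Psi_p}{ph_p}\Big)^{p-1}\to\lambda e^{\Psi/h}.
\]
Thus the part of $\nu$ without atoms is $\frac h{2\pi}\lambda e^{\Psi/h}dx$.

If $\lambda=0$, then $\nu$ is a sum of atoms of mass $4h$. By \eqref{mass}, $\theta_j$ would be an even integer, against Lemma \ref{lem:theta}. So $\lambda>0$. As in \cite{BM}, there are then no atoms: near an atom $z$ we would have $e^{\Psi/h}\ge c|x-z|^{-4}$, which is not integrable.

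Hence $V=\log\lambda+\Psi/h$ solves $-\Delta V=e^V$ in $\R^2\setminus\{0\}$, with finite mass. By \eqref{mass} its logarithmic coefficient at the origin is $q/h=\theta_j-2$. By Lemma \ref{lem:theta} and the classification recalled above, $e^V$ is a dilation of $e^{V_j}$. The dilation factor is determined by $V'(1)=0$, so it does not depend on the subsequence. Multiplying $r_p$ by this factor we obtain iii).
\end{proof}

\section{Further results and open questions}\label{sec:open}

Theorem \ref{thm:gen} makes precise one direction of the link between towers and interior nodal lines suggested in \cite{DIP}: a peak higher than $\sqrt e$ is always accompanied by a collapsing nodal region.

\begin{corollary}
Let $(u_p)$ be solutions of \eqref{P} with $\|\nabla u_p\|_2=o(p)$.
\begin{itemize}
\item[i)] If $\limsup\|u_p\|_\infty>M_m$, there are $\delta>0$ and a sequence $p\to+\infty$ along which at least $m$ nodal regions are contained in $B(x_p,e^{-\delta p})$.
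\item[ii)] If the closure of every nodal region of $u_p$ meets $\partial\Omega$, then $\limsup\|u_p\|_\infty\le\sqrt e$.
\end{itemize}
\end{corollary}

\begin{proof}
Assertion i) restates Theorem \ref{thm:gen} ii). If ii) failed, then along a sequence $\|u_p\|_\infty$ would have a limit larger than $M_1=\sqrt e$. By Lemma \ref{lem:dist}, $\dist(x_p,\partial\Omega)\ge e^{-o(p)}$ along it. So no nodal region would be contained in $B(x_p,e^{-\delta p})$, for any $\delta>0$ and $p$ large, against i).
\end{proof}

\begin{remark}
Since $|u|^{p-1}\le|u|^{p+1}+1$, Theorem \ref{thm:gen} i) bounds the scale invariant mass $\int p|u_p|^{p-1}$ in $B(x_p,e^{-\delta p})$. This is the hypothesis of the local bubble tree theorem \cite[Theorem 1.2]{WWWZ}. That theorem therefore describes, near their highest peak, the solutions of Theorems \ref{thm:main} and \ref{thm:gen}, although these need not satisfy \eqref{EB}. Also, by \cite[Theorem 1.9]{WWWZ}, the symmetric solutions studied in \cite{DIP} attain $M_2$. So they are asymptotically the highest ones in $\mathcal S_p(2,d)$, symmetric or not.
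\end{remark}

We have not proved that the number of nodal regions alone controls $\|u\|_\infty$. Our results assume either that the nodal set stays away from the boundary, or that $\|\nabla u\|_2$ is at most of order $p$. This leads to two questions.

\smallskip
\noindent\textbf{(Q1)} For a fixed large $p$, can \eqref{P} have an unbounded sequence of solutions with two nodal regions? By Theorem \ref{thm:main} their nodal lines would have to approach or meet $\partial\Omega$.

\smallskip
\noindent\textbf{(Q2)} If $\Omega$ is simply connected, do the solutions in $\mathcal S_p(m,d)$ satisfy \eqref{EB}? Theorem \ref{thm:gen} i) gives this bound only at exponentially small scales.

\end{document}
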